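\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Local density of states of an absorbing wire with any number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact distribution of the local density of states deep inside a weakly disordered wire with uniform level broadening, for any number $N$ of modes and in all three Wigner-Dyson classes. Both the microscopic density $\nu$ and its mesoscopic average $\tilde\nu$ are expressed through the absorption by a single half-infinite wire. In the orthogonal class $P(\nu)$ is found in closed form, and it obeys $P(1/\nu)=\nu^3P(\nu)$ for every $N$. In the unitary and symplectic classes this relation fails for every finite $N\ge2$, by a factor that we calculate in the tails. Both distributions are cut off exponentially at large and at small densities, with rates that are $2N$ times larger for $\tilde\nu$ than for $\nu$.
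\end{abstract}

\maketitle

A tunnel probe or a radiating atom in a disordered wire responds to the local density of states (LDOS) at its own position. Localization makes this quantity vary strongly from one sample to the next \cite{Mirlin}. Far from any reservoir the fluctuations are limited only by the level broadening due to inelastic scattering or absorption. They also depend on the resolution of the probe. A point probe measures the microscopic LDOS $\nu$, while a probe that averages over the wire's cross section and over many wavelengths measures the mesoscopic LDOS $\tilde\nu$.

Two limits of this problem are understood. For a single mode, $N=1$, Altshuler and Prigodin \cite{AP} found $P(\nu)$. Schomerus, Titov, Brouwer, and Beenakker \cite{STBB} expressed both densities through reflection amplitudes and obtained $P(\tilde\nu)$ as well. They also wrote down the multimode version of their starting formula, but did not evaluate it. For $N\to\infty$ the supersymmetric sigma model applies. It implies the relation $P(1/\nu)=\nu^3P(\nu)$ in every Wigner-Dyson class \cite{MF,SSF}. Its zero mode for a half-infinite wire was found by Skvortsov and Ostrovsky \cite{SO} in the unitary class. Khalaf and Ostrovsky \cite{KO} extended this to all three classes and reduced local averages to finite-dimensional superintegrals.

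At finite $N$ one knows the distribution of the reflection matrix of a half-infinite absorbing wire \cite{BPB,BC}, and Fyodorov \cite{Fyodorov} has recently found that of its boundary admittance at arbitrary disorder strength. A point in the bulk, however, sees two such wires, whose reflection matrices do not commute. To our knowledge the bulk LDOS distribution has not been obtained for any $1<N<\infty$.

Here we solve this problem for weak disorder, for all $N$ and for Dyson index $\beta=1,2,4$. The key observation is that the inverse of the LDOS matrix is a sum of two matrices, one from each half of the wire, and that the statistical weight depends only on this sum. The two halves can then be traded for one. The results are Eq.~(\ref{meso}) for $\tilde\nu$ and Eq.~(\ref{micro}) for $\nu$, with the tails (\ref{mesotails}) and (\ref{tails}), and the closed form (\ref{orth}) for $\beta=1$.

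We take an infinite wire at complex energy $E+i\eta$ and cut it at the point of observation. The halves have $N\times N$ reflection matrices $r_{\rm L}$ and $r_{\rm R}$. In units of their mean, the two densities are \cite{STBB}
\begin{align}
\nu&={\rm Re}\;m^{T}(1+r_{\rm L})(1-r_{\rm R}r_{\rm L})^{-1}(1+r_{\rm R})\,m,\label{nu}\\
\tilde\nu&=N^{-1}\,{\rm Re}\Tr\,(1+r_{\rm R}r_{\rm L})(1-r_{\rm R}r_{\rm L})^{-1}.\label{tnu}
\end{align}
The real unit vector $m$ contains the amplitudes of the modes at the probe. Eq.~(\ref{tnu}) is the spatial average of Eq.~(\ref{nu}) for modes of equal velocity $v_F$. For $\beta=4$, Eq.~(\ref{nu}) and all traces are averaged over the spin.

Our only statistical input is the known result for the isotropic (Dorokhov-Mello-Pereyra-Kumar) model with weak absorption \cite{BPB,BC}. The matrices $r_{\rm L}$ and $r_{\rm R}$ are independent and have uniformly distributed singular vectors. The reflection eigenvalues $R_i$ of either one are such that $\lambda_i=R_i/(1-R_i)$ follows the Laguerre ensemble,
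\begin{equation}
P(\{\lambda\})\propto\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_ie^{-\omega\lambda_i},\qquad \omega=2(\beta N+2-\beta)\,\eta l/v_F,
\label{lag}
\end{equation}
with $l$ the mean free path. Equivalently, $T=(1-rr^\dagger)^{-1/2}r$ is a complex Gaussian matrix with weight $\exp(-\omega\Tr TT^\dagger)$. It is symmetric, unconstrained, or self-dual for $\beta=1,2,4$, so it has one independent entry per mode and $\beta$ per pair of modes. Because of the isotropy we may let $m$ select mode 1.

We begin with an identity for a single sample. Define
\begin{equation}
{\cal R}=\begin{pmatrix}0&r_{\rm R}\\ r_{\rm L}&0\end{pmatrix},\qquad
\rho=(1-{\cal R})^{-1}(1-{\cal R}{\cal R}^\dagger)(1-{\cal R}^\dagger)^{-1}.
\end{equation}
The LDOS matrix $\rho$ is the Hermitian part of $(1+{\cal R})(1-{\cal R})^{-1}$. Block multiplication shows that $\nu=v^\dagger\rho v$ with $v=(m,m)/\sqrt2$, and that $\tilde\nu=\Tr\rho/2N$. Since ${\cal R}{\cal R}^\dagger$ is block diagonal, the inverse of $\rho$ splits into a left and a right term,
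\begin{equation}
S\equiv\rho^{-1}=\tfrac12(W_{\rm L}+W_{\rm R}),\qquad
W(r)=\begin{pmatrix}1+2TT^\dagger&-2(1-rr^\dagger)^{-1}r\\-2r^\dagger(1-rr^\dagger)^{-1}&1+2T^\dagger T\end{pmatrix},
\label{sum}
\end{equation}
where $W_{\rm R}=W(r_{\rm R})$ and $W_{\rm L}=W(r_{\rm L}^\dagger)$.

It is convenient to pass from travelling to standing waves, by taking the sum and the difference of the two blocks. Then $v=(m,0)$, and $W$ becomes a positive $2N\times2N$ matrix with real, complex, or quaternion entries. It has the form $gg^\dagger$, with $g$ in the group of transfer matrices
\begin{equation}
G=\{g:\ gJg^\dagger=J\},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Let $K$ be the unitary subgroup of $G$. We use three standard facts \cite{sym}. First, $W=Ue^{2\hat h}U^\dagger$ with $U\in K$, $\hat h=\diag(h,-h)$, and $\lambda_i=\sinh^2h_i$. Second, the $G$-invariant measure is $dW=\prod_{i<j}|\lambda_i-\lambda_j|^\beta d\lambda\,dU$, which is the flat measure for $T$. Third, any positive matrix $Y$ can be written as $g^\dagger\alpha g$, with a normal form $\alpha$ that commutes with $J$.

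Such an $\alpha$ is block diagonal in the travelling-wave basis, so $\Tr\alpha W$ is quadratic in $T$. Gaussian integration and the invariance of $dW$ give
\begin{equation}
\int dW\,e^{-\Tr YW}\propto\frac{e^{-\Tr\alpha}}{\Pi(\alpha)},\qquad \Pi(\alpha)=\prod_{(p,q)}(\alpha_p+\alpha_q).
\label{gauss}
\end{equation}
The product runs over the independent entries $T_{pq}$, and $\alpha_p,\alpha_q$ are the eigenvalues of $\alpha$ that belong to their row and column. In particular, $\Pi=\prod_i2f_i\prod_{i<j}(f_i+f_j)^\beta$ for $\alpha=\diag(f,f)$.

By Eqs.~(\ref{lag}) and (\ref{sum}), the pair $W_{\rm L},W_{\rm R}$ has the density
\begin{equation}
\exp(-a\Tr S)\,dW_{\rm L}\,dW_{\rm R},\qquad a=\omega/2,
\end{equation}
up to normalization. We write $W_{\rm R}=g_0g_0^\dagger$, with Haar measure for $g_0$, and $W_{\rm L}=g_0Ue^{2\hat h}U^\dagger g_0^\dagger$. The midpoint $g=g_0Ue^{\hat h/2}$ again carries the Haar measure, and $W_{\rm L,R}=ge^{\pm\hat h}g^\dagger$. With $d_i=\cosh h_i\ge1$ it follows that
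\begin{equation}
S=gDg^\dagger,\qquad D=\diag(d,d),\qquad
dW_{\rm L}\,dW_{\rm R}\to dg\prod_{i<j}|d_i^2-d_j^2|^\beta\prod_id_i\,{\rm d}d_i .
\label{mid}
\end{equation}

The mesoscopic LDOS is now within reach. Since $(g^\dagger)^{-1}=J^{-1}gJ$ and $D$ commutes with $J$, we have $2N\tilde\nu=\Tr gD^{-1}g^\dagger$. The integral of $\exp(-a\Tr S-sN\tilde\nu)$ over $g$ is therefore given by Eq.~(\ref{gauss}), with $W=g^\dagger g$ and $2f_i=\omega d_i+s\tau_i$, where $\tau_i=1/d_i$. The denominator factorizes,
\begin{equation}
2(f_i+f_j)=(d_i+d_j)(\omega+s\tau_i\tau_j),
\end{equation}
and its first factor cancels against the Jacobian (\ref{mid}). What remains is proportional to
\begin{equation}
\prod_{i<j}|d_i-d_j|^\beta\prod_ie^{-\omega d_i}\times
\prod_i\frac{e^{-s\tau_i}}{1+s\tau_i^2/\omega}\prod_{i<j}\frac1{(1+s\tau_i\tau_j/\omega)^\beta}.
\label{joint}
\end{equation}
Setting $s=0$ shows that the numbers $d_i-1$ follow the same Laguerre ensemble (\ref{lag}) as the $\lambda_i$. The $s$-dependent factor is the Laplace transform of a sum of independent gamma variables. Hence, in distribution,
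\begin{equation}
N\tilde\nu=\sum_i\tau_i+\frac1\omega\sum_{i\le j}\gamma_{ij}\tau_i\tau_j .
\label{meso}
\end{equation}
Here the $\tau_i$ are distributed as the absorption eigenvalues $1-R_i$ of \emph{one} half-infinite wire. The $\gamma_{ij}$ are independent of them and of each other, with density $e^{-\gamma}$ for $i=j$ and $\gamma^{\beta-1}e^{-\gamma}/(\beta-1)!$ for $i<j$.

For $N=1$, Eq.~(\ref{meso}) gives
\begin{equation}
P(\tilde\nu)=\omega^2e^\omega\int_{\max(1,1/\tilde\nu)}^\infty dx\;x^2e^{-\omega\tilde\nu x^2}.
\end{equation}
This error-function integral replaces the integral over Bessel functions of Ref.~\cite{STBB}. For $\omega\to0$ it has the known moments $\langle\tilde\nu^p\rangle=\omega^{1-p}p!/(2p-1)$ \cite{AP,STBB}. For any $N$ the tails are
\begin{equation}
\lim_{x\to\infty}x^{-1}\ln{\rm Prob}(\tilde\nu>x)=\lim_{x\to\infty}x^{-1}\ln{\rm Prob}(\tilde\nu<1/x)=-N\omega .
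\label{mesotails}
\end{equation}
For the upper bounds, note that $D^{-1}\le D$ and $\Tr S\,\Tr\rho\ge4N^2$, so both $\tilde\nu$ and $1/\tilde\nu$ are at most $\Tr S/2N$. The quantity $\frac12\Tr S-N$ is the sum of all $\lambda_i$ of both halves, which is a gamma variable of rate $\omega$. The lower bounds follow from Eq.~(\ref{meso}) with arbitrarily small $\epsilon>0$. For large $\tilde\nu$ one takes $\tau_1>1-\epsilon$ and $\gamma_{11}>N\omega x/(1-\epsilon)^2$. For small $\tilde\nu$ one puts all $d_i$ in a unit interval starting at $(1+\epsilon)x$.

We turn to the microscopic LDOS. It singles out the direction $v$, so the integral over $g$ is no longer of the type (\ref{gauss}). As in the field theory, we introduce an auxiliary vector $\phi$ with $2N$ real, complex, or quaternion components. With $\Delta=\prod_id_i^\beta=(\det S)^{\beta/2}$, Gaussian integration gives
\begin{equation}
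\langle e^{-s\nu}\rangle=\pi^{-\beta N}\!\int d\phi\,H(\phi)\cos\!\big(2\sqrt s\,{\rm Re}\,v^\dagger\phi\big),\qquad
H(\phi)=\big\langle\Delta\,e^{-\phi^\dagger S\phi}\big\rangle .
\label{aux}
\end{equation}
We will write $H$ as an average over a simpler family of Gaussians and then undo the integral.

The average over $g$ at fixed $D$ is a known orbit integral \cite{Rossmann,PW}. For positive $Y$ with normal form $\alpha$,
\begin{equation}
\int_Gdg\,e^{-\Tr YgDg^\dagger}=\frac{C(D)}{\Pi(\alpha)}\int_KdU\,e^{-\Tr\alpha UDU^\dagger},
\label{DH}
\end{equation}
where $C(D)$ does not depend on $Y$. This is the Duistermaat-Heckman formula, which holds on the noncompact orbit $gDg^\dagger$ because $\Tr\alpha S$ is proper and bounded below \cite{PW}. For generic $\alpha$ all stationary points lie on the compact suborbit $UDU^\dagger$, and at each of them the noncompact directions contribute the same factor $1/\Pi(\alpha)$. Other $\alpha$ follow by continuity. The constant $C(D)$ drops out when we divide by the value at $Y=a$.

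We need Eq.~(\ref{DH}) for $Y=a+\phi\phi^\dagger$. This matrix differs from $a$ only on the $J$-invariant plane spanned by $\phi$ and $J\phi$. Its normal form thus has only two eigenvalues $\alpha_\pm$ different from $a$. The invariants $\det Y$ and $\Tr(JY)^2$ give $\alpha_+\alpha_-=a(a+|\phi|^2)$ and $|\alpha_+-\alpha_-|=|\mathbf j|$. Here $\mathbf j=\phi^\dagger J\phi$ is purely imaginary, a vector with $\beta-1$ real components. With $\sigma=(\alpha_++\alpha_-)/2$ we obtain
\begin{equation}
\sigma^2=a^2+a|\phi|^2+\tfrac14|\mathbf j|^2,\qquad
\ell\equiv\frac{\Pi(a)}{\Pi(\alpha)}=\frac a\sigma\left[\frac{4a^2}{(a+\alpha_+)(a+\alpha_-)}\right]^{k/2},\qquad k=\beta(N-1).
\end{equation}

Because $d_i-1$ follows Eq.~(\ref{lag}), the matrix $X=UDU^\dagger$ is distributed as $\diag(1+TT^\dagger,1+T^\dagger T)$ in the travelling-wave basis, and $\Delta=\prod_i(1+\lambda_i)^\beta$ in terms of this one matrix $T$. A rotation in $K$ carries the plane of $\phi$ into that of mode 1, spanned by $v$ and $Jv$. The corresponding $2\times2$ block of $X$ has the form $c+J\mu$. Here $c$ is real and $\mu$ is imaginary, with a uniformly distributed direction. The block has eigenvalues $\delta_\pm=c\pm|\mu|\ge1$ and determinant $\Lambda=\delta_+\delta_-$. The same block of $\alpha$ is $\sigma+\frac12J\mathbf j$, up to the direction of $\mathbf j$, which is immaterial. Eq.~(\ref{DH}) therefore gives
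\begin{equation}
H(\phi)=\ell\,\big\langle\Delta\,\exp[-2(\sigma-a)c-\mu\cdot\mathbf j]\big\rangle_T .
\label{H}
\end{equation}

By Eq.~(\ref{gauss}), the combination $\ell e^{-2(\sigma-a)c}$ is itself the average of $\exp(-c\,\phi^\dagger W\phi)$ over a single matrix $W$ with density $\propto e^{-ac\Tr W}$. We insert this in Eq.~(\ref{aux}) and integrate over $\phi$ at fixed $W=gg^\dagger$. The substitution $\phi'=g^\dagger\phi$ has unit Jacobian and leaves $\mathbf j$ unchanged. The real quadratic form $c|\phi'|^2+\mu\cdot\mathbf j$ has the eigenvalues $\delta_\pm$, each $\beta N$ times, and its inverse is $(c|\phi'|^2-\mu\cdot\mathbf j)/\Lambda$. The inverse is needed at $\phi'=g^{-1}v$, where $\mathbf j=v^\dagger Jv=0$. Thus
\begin{equation}
\langle e^{-s\nu}\rangle=\big\langle\Delta\,\Lambda^{-\beta N/2}\,e^{-sc\zeta/\Lambda}\big\rangle_{T,W},\qquad\zeta=v^\dagger W^{-1}v .
\label{lap}
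\end{equation}

The matrices $W^{-1}=J^{-1}WJ$ and $W$ have the same distribution. At fixed $c$, Eq.~(\ref{gauss}) with $Y=ac+svv^\dagger$ then gives the Laplace transform of $\zeta$,
\begin{equation}
\Psi_k(s;\Omega)=\frac{e^{-\Omega(u-1)}}u\left(\frac2{1+u}\right)^k,\qquad u=\sqrt{1+2s/\Omega},\qquad\Omega=\omega c .
\label{Psi}
\end{equation}
To invert it we use two elementary integrals,
\begin{equation}
\frac1{(1+u)^k}=\frac{\Omega^k}{(k-1)!}\int_0^\infty\!dx\,x^{k-1}e^{-\Omega x(1+u)},\qquad
\frac{e^{-\Omega(1+x)u}}u=\int_0^\infty\!dy\,\sqrt{\frac\Omega{2\pi y}}\,e^{-\Omega(1+x)^2/2y-\Omega yu^2/2}.
\end{equation}
The substitution $x=\xi\sqrt y$ yields the density of $\zeta$ at the point $y$,
\begin{equation}
\psi_k(y;\Omega)=\sqrt{\frac\Omega{2\pi}}\,(2\Omega)^ky^{(k-1)/2}F_k(w;\Omega),\qquad
F_k(w;\Omega)=\int_0^\infty\frac{d\xi\,\xi^{k-1}}{(k-1)!}\,e^{2\Omega-\Omega(\xi+w)^2/2},
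\label{psi}
\end{equation}
where $w=y^{1/2}+y^{-1/2}$ and $F_0=e^{2\Omega-\Omega w^2/2}$. The $F_k$ are repeated error-function integrals. Eq.~(\ref{lap}) becomes
\begin{equation}
P(\nu)=\big\langle\Delta\,\Lambda^{-\beta N/2}\,(\Lambda/c)\,\psi_k(\nu\Lambda/c;\,\omega c)\big\rangle_T .
\label{tilted}
\end{equation}

The weight $\Delta\Lambda^{-\beta N/2}$ can be removed. At fixed $D$, the block of $X$ is the restriction of $D$ to a uniformly random line in $\mathbb C^N$ for $\beta=1$, to two independent lines for $\beta=2$, and to a two-dimensional subspace of $\mathbb C^{2N}$ for $\beta=4$. Let $E$ be an orthonormal frame of a $p$-dimensional subspace of $\mathbb C^M$. Then $(\det D)^p/(\det E^\dagger DE)^M$ is the density of the span of $D^{-1/2}Z$, for a Gaussian $M\times p$ matrix $Z$ \cite{Chikuse}. In all three cases this density (or the product of two) equals our weight. Under it the span of $D^{1/2}E$ is uniform, and the restriction of $D^{-1}$ to that span has the eigenvalues of $(E^\dagger DE)^{-1}$.

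So we may drop the weight if we replace $1/\delta_\pm$ by the eigenvalues $A_\pm$ of the mode-1 block of $X^{-1}=\diag(1-rr^\dagger,1-r^\dagger r)$. We arrive at
\begin{equation}
P(\nu)=\left\langle\frac2{A_++A_-}\;\psi_k\!\left(\frac{2\nu}{A_++A_-};\ \frac\omega{2A_+}+\frac\omega{2A_-}\right)\right\rangle .
\label{micro}
\end{equation}
The average is again over one half-infinite wire, and $A_\pm$ are its absorption probabilities for a single mode. For $\beta=1$ both equal $1-(r^\dagger r)_{11}$. For $\beta=2$ they are $1-(r^\dagger r)_{11}$ and $1-(rr^\dagger)_{11}$. For $\beta=4$ they are the eigenvalues of the $2\times2$ spin block $1-(r^\dagger r)_{11}$. When $N=1$, the average over $A_\pm=1/(1+\lambda)$ is elementary and gives the inverse Gaussian law of Ref.~\cite{AP},
\begin{equation}
P(\nu)=\sqrt{\omega/2\pi}\;\nu^{-3/2}\exp[-\omega(\nu-1)^2/2\nu].
\end{equation}

The tails for general $N$ are most easily read from Eq.~(\ref{tilted}). We write $F_k=(\Omega w)^{-k}F_0\,\Theta$, where $\Theta\le1$ and $\Theta\to1$ for $\Omega w^2\to\infty$. Here $\Omega w^2\ge\omega\max(\nu,1/\nu)$, so $\Theta\to1$ uniformly in both tails. Substitution gives
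\begin{equation}
P(\nu)=\sqrt{\frac\omega{2\pi\nu}}\,e^{-\omega/2\nu}\left\langle\Theta\,\Delta\,\Lambda^{(1-\beta N)/2}\left(\frac{2\nu\Lambda}{c+\nu\Lambda}\right)^{k}
\exp\left(\omega c-\frac{\omega\nu\Lambda}2-\frac{\omega|\mu|^2}{2\nu\Lambda}\right)\right\rangle_T .
\label{pre}
\end{equation}
We split $T$ into the entry $t$ of mode 1, the $k$ entries $b$ that couple mode 1 to the others, and the matrix $T'$ of the other $N-1$ modes. We normalize $b$ so that $\sum_i\lambda_i=|t|^2+|b|^2+\sum_j\lambda_j'$. Then $c=1+|t|^2+|b|^2/2$, the vector $\mu$ depends only on $b$, and $\delta_\pm\ge1+|t|^2$.

For $\nu\to\infty$ we rescale $t$ and $b$ by $\nu^{-1/2}$. One has $\Lambda\ge1+2|t|^2+|b|^2$, with equality to leading order, and $\Delta$ is a polynomial. The limit can therefore be taken under the integral. The integrals over $t$ and $b$ contribute $\nu^{-1}(2/\nu)^k$, and $\Delta\to\Delta(T')$.

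For $\nu\to0$, the factor $e^{\omega c}$ cancels the Gaussian weight of $t$ and doubles the variance of $b$. We hold $z=\omega\nu|t|^4/2$ fixed, so that $\Lambda\simeq|t|^4$ and $\Delta\simeq|t|^{2\beta}\Delta(T')$. The algebraic factors in Eq.~(\ref{pre}) combine into $(2\nu)^k|t|^2$. They are bounded by $\nu^k(1+|t|^2)$ times a polynomial in $b$ and $T'$, and the exponential is bounded by $e^{\omega c-z}$, which again justifies the limit. The integral over $t$ becomes $\nu^{-1}\int_0^\infty dz\,e^{-z-x^2/4z}=xK_1(x)/\nu$, with $x=\omega|\mu|$. Altogether,
\begin{subequations}\label{tails}
\begin{align}
P(\nu)&\simeq C_N\,\nu^{-k-3/2}\,e^{-\omega\nu/2},&&\nu\to\infty,\\
P(\nu)&\simeq\chi\,C_N\,\nu^{k-3/2}\,e^{-\omega/2\nu},&&\nu\to0,
\end{align}
\end{subequations}
with the constants
\begin{equation}
C_N=4^ke^\omega\sqrt{\omega/2\pi}\;\langle\Delta(T')\rangle,\qquad\chi=\big\langle xK_1(x)\big\rangle .
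\label{chi}
\end{equation}
For $\beta=1$ or $N=1$ one has $x=0$ and $\chi=1$. For $\beta=2$, $x$ is the distance between two independent gamma variables of shape $N-1$ and unit rate. For $\beta=4$ it is the distance between the two eigenvalues of $ZZ^\dagger$, where $Z$ is a $2\times(2N-2)$ complex Gaussian matrix of unit variance.

We now show that for $\beta=1$ the average over $T$ can be done in closed form. In this case $\mathbf j=\mu=0$, and $H$ depends only on $s=|\phi|^2$, through $u=\sqrt{1+2s/\omega}$. If $H=\int dy\,p(y)e^{-sy}$, then Eq.~(\ref{aux}) implies $P(\nu)=\nu^{N-2}p(1/\nu)$. We abbreviate $n=N-1$. The exponential $e^{-\omega(u-1)c}$ in Eq.~(\ref{H}) changes the variance of $T_{11}$ to $V_1=1/\omega u$ and that of $T_{1j}$ to $V_2=1/\omega(1+u)$. The change of normalization supplies a second factor $\ell=u^{-1}[2/(1+u)]^n$, so that
\begin{equation}
H=e^{-\omega(u-1)}\ell^2\,Q,
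\end{equation}
where $Q$ is the average of $\Delta=\det(1+TT^\dagger)$ with the new variances.

In a basis with $T'=\diag(\sqrt{\lambda'_j})$, and with $\tau'_j=1/(1+\lambda'_j)$, a Schur complement gives
\begin{equation}
\Delta=\prod_j(1+\lambda_j')\Big[\Big(1+\sum_j\tau_j'|T_{1j}|^2\Big)^2+\Big|T_{11}-\sum_j\sqrt{\lambda_j'}\,\tau_j'\,T_{1j}^2\Big|^2\Big].
\end{equation}
The average over the first row is done by Wick's theorem, using $\lambda'\tau'^2=\tau'-\tau'^2$. The average over $T'$ involves only the mean characteristic polynomial of the Laguerre ensemble \cite{Forrester},
\begin{equation}
q(z)=\Big\langle\prod_{j=1}^n(z+\lambda_j')\Big\rangle=n!\,(2\omega)^{-n}L_n^{(1)}(-2\omega z),
\end{equation}
and its derivatives at $z=1$. The result is $Q=(1+V_1)q+2V_2q'+V_2^2(q''+2q')$. Laguerre's differential equation says that $q''+2q'=2\omega(nq-q')$. Comparison with Eq.~(\ref{Psi}) then shows that
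\begin{equation}
H=-q\,\frac{\partial}{\partial s}\Psi_{2n}(s;\omega)-\frac{nq-q'}{2\omega}\,\Psi_{2n+2}(s;\omega),
\end{equation}
and hence $p(y)=q\,y\,\psi_{2n}-(nq-q')\psi_{2n+2}/2\omega$.

We insert Eq.~(\ref{psi}) and use the identities $nq-q'=N!\,(2\omega)^{-n}L_{n-1}^{(1)}$ and $L_n^{(1)}-L_{n-1}^{(1)}=L_n$, together with $F_{2n}=\omega wF_{2n+1}+\omega(2n+1)F_{2n+2}$, which is a partial integration. This gives, for $\beta=1$ and any $N$,
\begin{equation}
P(\nu)=\sqrt{\frac\omega{8\pi}}\,\frac{(N-1)!\,(2\omega)^N}{\nu^{3/2}}
\Big[w\,L_{N-1}^{(1)}\,F_{2N-1}(w;\omega)+\big(2NL_{N-1}-L_{N-1}^{(1)}\big)F_{2N}(w;\omega)\Big].
\label{orth}
\end{equation}
Here $w=\nu^{1/2}+\nu^{-1/2}$, and the Laguerre polynomials are evaluated at $-2\omega$.

A thick wire corresponds to $N\to\infty$ at fixed $\kappa=\sqrt{8N\omega}$. The integrals over $\xi$ then concentrate at $\omega\xi=\kappa/2$, while $L_{N-1}\to I_0(\kappa)$ and $L_{N-1}^{(1)}/N\to2I_1(\kappa)/\kappa$. Eq.~(\ref{orth}) reduces to
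\begin{equation}
P(\nu)=\tfrac18\,\nu^{-3/2}\big[(\kappa w-2)I_1(\kappa)+2\kappa I_0(\kappa)\big]\,e^{-\kappa w/2}.
\label{thick}
\end{equation}
As a check, $\int d\nu\,\nu^{-3/2}e^{-\kappa w/2}=4K_1(\kappa)$, so the total probability is $\kappa(I_0K_1+I_1K_0)=1$. Eq.~(\ref{thick}) is implicitly contained in the superintegral of Ref.~\cite{KO}, but we have not found it in the literature. The classes CI, AIII, and DIII that appear there are those of the Hamiltonian with off-diagonal block $T$. Our reduction of two half-wires to one $T$ may be viewed as a finite-$N$ counterpart of that mapping.

For $\beta=2$, Eq.~(\ref{tilted}) can be made a double integral for every $N$. We need the density of $\delta_1=1+(TT^\dagger)_{11}$ and $\delta_2=1+(T^\dagger T)_{11}$, weighted by $\Delta$. Its Laplace transform is
\begin{equation}
\Phi(x,y)=\big\langle\Delta\,e^{-\omega(x-1)(\delta_1-1)-\omega(y-1)(\delta_2-1)}\big\rangle_T .
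\end{equation}
At fixed $\lambda_i$, the unitary average of $e^{-\omega(x-1)(\delta_1-1)}$ is $n!\,[\omega(1-x)]^{-n}$ times the divided difference of $e^{-\omega(x-1)\lambda}$ at $\lambda_1,\dots,\lambda_N$. The two divided differences cancel the Vandermonde factor in Eq.~(\ref{lag}). By Andr\'eief's identity \cite{Forrester}, $\Phi$ then equals $\langle\Delta(T')\rangle[(x-1)(y-1)]^{-n}$ times a scalar product with weight $\omega e^{-\omega\lambda}$. This is the product of $(1+\lambda)e^{-\omega(x-1)\lambda}$ and $(1+\lambda)e^{-\omega(y-1)\lambda}$, after the polynomials of degree $\le n$ that vanish at $\lambda=-1$ have been projected out.

We expand in $L_j(\omega\lambda)$, where $e^{-\omega(x-1)\lambda}$ has the coefficients $(x-1)^j/x^{j+1}$. The terms with $j>n$ form a geometric series. Of the terms with $j\le n$ only the component along the Christoffel-Darboux kernel at $\lambda=-1$ survives. With ${\cal K}=\sum_{j\le n}L_j(-\omega)^2$ and $\langle\Delta(T')\rangle=(n!/\omega^n)^2{\cal K}$ we find
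\begin{equation}
\Phi=\frac{n!^2}{\omega^{2n}}\left\{\frac{{\cal K}\,(1-\partial_x/\omega)(1-\partial_y/\omega)}{(x-1)^n(y-1)^n}\left[\frac{(1-1/x)^N(1-1/y)^N}{x+y-1}\right]+\frac{N^2}{\omega^2}\,\theta(x)\theta(y)\right\},
\end{equation}
where $\theta(x)=x^{-N}[L_N(-\omega)-(1-1/x)L_{N-1}(-\omega)]$ and the derivatives act on the square bracket only. This rational function can be inverted term by term. For $\beta=4$ we have no expression for the whole distribution that is simpler than Eq.~(\ref{micro}).

These results decide the status of the relation $P(1/\nu)=\nu^3P(\nu)$, which was known for this geometry at $N=1$ \cite{AP} and $N=\infty$ \cite{MF,SSF}. For $\beta=1$ it is exact for all $N$ and $\omega$, because Eq.~(\ref{orth}) is $\nu^{-3/2}$ times a function of $w$. In the other two classes Eq.~(\ref{tails}) gives
\begin{equation}
\lim_{\nu\to\infty}\frac{P(1/\nu)}{\nu^3P(\nu)}=\chi ,
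\end{equation}
independent of $\omega$. Since $xK_1(x)<1$ for $x>0$, the relation fails for $\beta=2,4$ at every finite $N\ge2$. For example, $\chi=\int_0^\infty dx\,xK_1(x)e^{-x}=2/3$ for $\beta=2$ and $N=2$. There is no conflict with the sigma model, in which $N\to\infty$ is taken before $\nu\to\infty$.

In conclusion, the solution of Refs.~\cite{AP,STBB} for the absorbing wire has been extended from one mode to any number, in all three symmetry classes. The exponential cutoffs found there for both densities persist for every $N$. Their rates, however, are $\omega/2$ for $\nu$ and $N\omega$ for $\tilde\nu$. In a multimode wire, extreme values of the LDOS are thus far more likely for an atomic probe than for one that averages over the cross section.

We have not treated the wire that is coupled to a reservoir, although the identity (\ref{sum}) holds there too if neither half has a perfectly reflecting channel. It implies $1/\nu\le v^\dagger Sv$. A power-law tail at small $\nu$, like that of the half-open wire of Ref.~\cite{STBB}, is therefore excluded whenever the $\lambda_i$ of both halves have finite moments of all orders.

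It remains to go beyond weak disorder, starting from the admittance distribution of Ref.~\cite{Fyodorov}. Our method relies on the weight being a function of $S$ alone, which we have established only for the ensemble (\ref{lag}).

\end{document}
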